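\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\post}[1]{#1^\bullet}
\newcommand{\M}{\textsf{M}}
\newcommand{\eqh}{\approx^\Delta_{bh}}
\newcommand{\eqst}{\approx^\Delta_{bSTb}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\pl}[1]{\mathsf{#1}}

\title{On Characterising Causal Distributability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the finitary plain structural conflict nets that can be implemented, with
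causality, branching time and divergence all preserved, by asynchronously communicating sequential
components that never retract an offered action. They are the nets whose unfolding has no long \M.
A finite one-safe net has a finite bounded implementation of this kind iff one of its finite covers
has no long \M. Up to branching ST-bisimilarity the ban on retraction costs nothing, and $k+1$
components suffice, and may be needed, for a net with steps of size at most $k$.
\end{abstract}

\section{Introduction}

This paper asks when a concurrent system can be distributed without changing which of its actions
depend on which. Van Glabbeek, Goltz and Schicke-Uffmann \cite{GGS13} model distributed systems as
Petri nets made of sequential components that communicate asynchronously. They prove that a
finitary plain structural conflict net has such an implementation iff it has no fully reachable
pure \M. Their theorem holds for all equivalences from step failures equivalence up to branching
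ST-bisimilarity with explicit divergence. These equivalences allow an implementation to make an
action wait for another one that is independent of it in the specification. Finding a class of nets
that can be distributed while causality is preserved as well is posed in \cite{GGS13} as an open
problem.

We address this problem using the history preserving version of branching bisimilarity with
explicit divergence. Our exact results concern implementations that are \emph{non-retracting}: an
action that is offered to the environment is never disabled by an internal transition. We first
show that in the setting of \cite{GGS13} this is no restriction. Every net that is distributable in
their sense has a non-retracting implementation, and if its steps have size at most $k$ then $k+1$
components suffice. This number is optimal (Theorem~\ref{thm-ST}).

Once causality counts, the pure \M\ is no longer the only obstacle. Its place is taken by the
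\emph{long} \M, a chain of conflicts with concurrent ends, whose links need not be enabled in the
same run. We prove that a finitary plain structural conflict net has a causality preserving
non-retracting distributed implementation iff its unfolding has no long \M\
(Theorem~\ref{thm-main}). The work lies in the negative direction, since an implementation may
negotiate at run time where to offer an action.

A finite net ought to have a finite implementation, and in \cite{GGS13} it always has one if it has
any. We show that in the causal setting this fails. A finite one-safe plain net has a finite
bounded implementation of the above kind iff some \emph{finite cover} of it has no long \M\
(Theorem~\ref{thm-finite}). In particular, every finite one-safe plain net without a long \M\ has a
finite one-safe distributed implementation that preserves causality, branching time and divergence.
This decidable class answers the problem of \cite{GGS13}. It is the largest possible one when each
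action is to stay at one location (Corollary~\ref{cor-fixed}).

We also examine implementations that do retract offers. Even these cannot distribute every net
without a pure \M. On the other hand, they can distribute some long \M s, so the restriction in our
characterisation cannot be dropped. We do not determine their exact power.

\section{Basic Notions}

We use the notation of \cite{GGS13}. A \emph{net} is a place/transition system $N=(S,T,F,M_0,\ell)$
whose transitions are labelled with visible actions or with $\tau$. The multisets of pre- and
postplaces of $t$ are $\pre t$ and $\post t$, and we always assume $\pre t\neq\emptyset$. We write
$t\smile u$ if some reachable marking enables the step $\{t\}+\{u\}$. A finite net is
\emph{bounded} if it has finitely many reachable markings.

\begin{defi}
A net is \emph{plain} if $\ell$ is injective and avoids $\tau$. It is \emph{finitary} if each
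reachable marking is finite and enables finitely many transitions. It is a \emph{structural
conflict net} if $t\smile u$ implies $\pre t\cap\pre u=\emptyset$. A net with all three properties
is called a \emph{specification}.

A \emph{fully reachable pure} \M\ consists of transitions $t,u,v$, each enabled by one and the same
reachable marking, such that $\pre u$ meets both $\pre t$ and $\pre v$, while
$\pre t\cap\pre v=\emptyset$.
\end{defi}

To speak about causality we use the \emph{unfolding} of a net \cite{NPW81,Eng91}. Each token is
given an identity and is then called a \emph{condition}. An \emph{event} is a pair $e=(t,B)$ of a
transition and a set of conditions that a firing of $t$ can consume. A condition is identified by
its place, a serial number and, unless it is initial, the event that produced it. A
\emph{configuration} $C$ is the set of events of a finite firing sequence. Its \emph{cut} $\cut(C)$
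is the set of conditions present afterwards, and determines the \emph{marking} of $C$. The event
$e=(t,B)$ is \emph{enabled} at $C$ if $B\subseteq\cut(C)$, and then $C+e$ is a configuration.

Production and consumption of conditions generate the \emph{causal order} $<$. For an event or
condition $x$ we write $[x]$ for the set of events $f\leq x$. Moreover $[e):=[e]\setminus\{e\}$ and
$[Y]:=\bigcup_{y\in Y}[y]$. Two configurations are \emph{compatible} if their union is a
configuration. An event $e$ is compatible with $C$ if $[e]$ is.

\begin{defi}
Two events are \emph{concurrent} if they are causally unordered and lie in a common configuration.
They are \emph{rivals} if they are different, are enabled at a common configuration, and consume a
common condition.
\end{defi}

We use the following standard facts. A finite downwards closed set of events is a configuration iff
it contains no rivals, and it can then be fired in any order that respects $<$. Events $e,f$ that
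are rivals or concurrent are both enabled at $[e)\cup[f)$. In a one-safe net a configuration
enables at most one event for each transition.

\begin{lem}\label{lem-lag}
If $g\notin C$ is compatible with the configuration $C$, then
\[ [g]\cap C=\bigcup\{[c]\mid c\in\cut(C),\ c<g\}. \]
Hence, along a causal chain of such events $g$, the set $[g]\cap C$ takes at most $|\cut(C)|+1$
values.
\end{lem}
\begin{proof}
A causal path from an event of $C$ to $g$ leaves $C$ through a condition that is consumed in
$[g]\setminus C$. By compatibility this condition is not consumed in $C$, so it lies in $\cut(C)$.
Along a chain the set of conditions $c\in\cut(C)$ with $c<g$ can only grow.
\end{proof}

\section{Semantic Equivalences}

In ST-semantics a visible transition first starts, by taking its input tokens, and later
terminates, by producing its output tokens. We write $\eqst$ for branching ST-bisimilarity with
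explicit divergence \cite[Sect.~3]{GGS13}. To establish it we use the following criterion, in which
a \emph{split marking} is a marking together with the multiset of transitions in progress.

\begin{lem}[{\cite[Sect.~6]{GGS13}}]\label{lem-criterion}
Let $N$ be plain. Then $I\eqst N$ if some relation between the split markings of $I$ and $N$
contains the initial pair and has the following properties at each related pair. Internal moves of
$I$ preserve the relation and cannot go on forever. Each start or termination in $I$ can be matched
by $N$ within the relation. Each start or termination that is possible in $N$ is possible in $I$,
unless $I$ has an internal move.\qed
\end{lem}

For the causal equivalence we record in the label of an event what it depends on, as is done in
causal trees \cite{DD89}.

\begin{defi}
The \emph{name} of a visible event $e$ is $\nu(e):=(\ell(e),\{\nu(f)\mid f<e,\ f\text{ visible}\})$.
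The second component of a name $n$ is written $P_n$. For a set $X$ of events, $\nu(X)$ is the set
of names of its visible members. The \emph{knowledge} of an arbitrary event $f$ is
$\kappa(f):=\nu([f])$.

The \emph{causal LTS} of a net has the configurations as its states, and a transition from $C$ to
$C+e$ that is labelled $\nu(e)$ if $e$ is visible and $\tau$ otherwise. We write $I\eqh N$ if the
causal LTSs of $I$ and $N$ are branching bisimilar with explicit divergence.
\end{defi}

In a specification equally labelled events are never concurrent. So the events of a configuration
$C$ have different names, and $\nu(C)$ encodes its labelled partial order, which has no nontrivial
automorphism. When one of the nets is a specification, $\eqh$ is therefore the branching,
divergence sensitive form of history preserving bisimilarity \cite{BDKP91,GG01}.

Fix a specification $N$. A \emph{history} is a set $\nu(C)$, with $C$ a configuration of $N$. A
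name $n\notin H$ is \emph{enabled} at the history $H$ if $H\cup\{n\}$ is a history. A configuration
$X$ of any net is \emph{over} $H$ if $\nu(X)=H$, and \emph{within} $H$ if $\nu(X)\subseteq H$. It
is \emph{stable} if it enables no internal event. An event with name $n$ is an \emph{instance} of
$n$.

\begin{lem}\label{lem-det}
Configurations $C,C'$ of $N$ over the same history enable instances of the same names.
\end{lem}
\begin{proof}
Identify the events of $C$ and $C'$ by their names. They have the same transitions and the same
order, and $C$ and $C'$ have the same marking. Call a condition on a place $p$ \emph{young} if it
is produced by an event that is not strictly below any event of $C$ consuming from $p$. Young
conditions are consumed neither in $C$ nor in $C'$. So on each place the two cuts have the same
young conditions, and equally many others.

Given $e=(t,B)$ enabled at $C$, let $e'$ be an event for $t$, enabled at $C'$, that takes the same
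young conditions. As $N$ is a structural conflict net, all events consuming from a place in
$\pre t$ lie below $e$, and likewise below $e'$. These events and the producers of the young
conditions in $B$ therefore generate both $[e)$ and $[e')$. Hence $\nu(e)=\nu(e')$.
\end{proof}

\begin{prop}\label{pr-faithful}
We have $I\eqh N$ iff the following hold.
\begin{enumerate}[\rm(F1)]
\item No configuration of $I$ admits an infinite sequence of internal events.
\item The visible events of a configuration $X$ of $I$ have different names, and $\nu(X)$ is a
history.
\item A stable configuration $X$ of $I$ enables an instance of each name enabled at $\nu(X)$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma~\ref{lem-det} the causal LTS of $N$ is strongly bisimilar to the deterministic LTS of its
histories. So (F1)--(F3) say that the causal LTS of $I$ has no divergence, and has only traces and
stable failures that $N$ has too. This is necessary for $I\eqh N$. Conversely, under (F1)--(F3) the
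map $X\mapsto\nu(X)$ is a branching bisimulation between two divergence-free LTSs.
\end{proof}

Our results thus hold equally for every coarser equivalence that still respects the traces, stable
failures and divergence of causal LTSs.

\begin{obs}
Let $I\eqh N$ and let $H$ be a history.
\begin{enumerate}
\item[\rm(E)] Each configuration of $I$ within $H$ extends to a stable one over $H$, and each
strictly increasing sequence of configurations within $H$ is finite.
\item[\rm(S)] A stable configuration $X$ contains every event $f$ that is compatible with $X$ and
has $\kappa(f)\subseteq\nu(X)$.
\end{enumerate}
\end{obs}
For (E), alternate between stabilising and firing an instance of a minimal missing name. For (S), a
minimal event of $[f]\setminus X$ would be enabled at $X$, and could be neither internal nor
visible.

\begin{prop}\label{pr-ST}
If $I\eqh N$ then $I\eqst N$.
\end{prop}
\begin{proof}
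A configuration $X$ of $I$ and a set $U$ of visible events that are maximal in $X$ give a split
marking, in which the events of $U$ are in progress. Relate it to the split marking given by the
equally named events of $N$. An internal move or a start in $I$ adds to $X$ an event that is not
above any event of $U$. Starts are matched by (F2) and Lemma~\ref{lem-det}, and terminations shrink
$U$ on both sides. Suppose $N$ can start an event with name $n$, so that $P_n\cap\nu(U)=\emptyset$.
By (E) and (F3), some extension of $X$ by internal events enables an instance $g$ of $n$. A minimal
event of $[g]\setminus X$ is not above any event of $U$, and it is either $g$ or internal. Together
with (F1), Lemma~\ref{lem-criterion} applies.
\end{proof}

\section{Distributed Systems}

\subsection{Distributed nets}

\begin{defi}[\cite{GGS08,GGS13}]
A net is \emph{distributed} if there is a map $D$ from its places and transitions to
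\emph{locations}, such that $s\in\pre t$ implies $D(s)=D(t)$, and $t\smile u$ implies
$D(t)\neq D(u)$.
\end{defi}

Each location can be turned into one sequential component \cite[Sect.~4]{GGS13}. An event inherits
the location of its transition.

\begin{obs}
In a distributed net the following hold.
\begin{enumerate}[\rm(L1)]
\item Two different events enabled at the same configuration are rivals iff they are co-located.
\item Co-located events of a configuration are causally ordered.
\item An event $\alpha$ enabled at $W$ is enabled at a configuration $Y\supseteq W$ iff
$Y\setminus W$ has no event at $D(\alpha)$.
\end{enumerate}
\end{obs}
Here (L1) and (L2) restate the definition, and (L3) follows from (L1) by firing $Y\setminus W$ one
event at a time.

\subsection{Non-retracting nets}

\begin{defi}
A net is \emph{non-retracting} if no visible event has an internal event as a rival.
\end{defi}

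The next theorem strengthens the positive half of the characterisation in \cite{GGS13}. It shows
that up to $\eqst$ retraction is never needed.

\begin{thm}\label{thm-ST}
Let $N$ be a specification without a fully reachable pure \M, whose steps have size at most $k$,
where $1\leq k\leq\infty$. Then $N\eqst I$ for a non-retracting distributed net $I$ with at most
$k+1$ locations, which is finite if $N$ is. For each finite $k\geq2$ there is such an $N$ for which
no distributed net with $k$ locations will do.
\end{thm}
\begin{proof}
If $N$ is finite we may take $k\leq|T|$. We use a coordinator and $k$ workers. A \emph{board} $c$
assigns to each worker $i$ a finite set $c_i\subseteq T$, almost always empty. The coordinator
holds the places of $N$, marked as in $N$, and places $\pl{ctl}(c)$ and $\pl{done}(t,i)$. Worker
$i$ holds places $\pl{idle}_i$, $\pl{offer}(t,i)$ and $\pl{clear}(c,t,i)$. Of these, all
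$\pl{idle}_i$ and $\pl{ctl}$ of the empty board are marked. The transitions are
\[\begin{array}{ll}
\pl{announce}: & \pl{ctl}(c)+\pre t\ \to\ \pl{ctl}(c[i:=c_i\cup\{t\}])+\pre t+\pl{offer}(t,i)\\
\pl{execute}: & \pl{idle}_i+\pl{offer}(t,i)\ \to\ \pl{done}(t,i)\\
\pl{record}: & \pl{ctl}(c)+\pl{done}(t,i)+\pre t\ \to\ \post t+\pl{clear}(c,t,i)\\
\pl{reset}: & \pl{clear}(c,t,i)+\sum_{u\in c_i\setminus\{t\}}\pl{offer}(u,i)\ \to\
\pl{idle}_i+\pl{ctl}(c[i:=\emptyset]).
\end{array}\]
Only $\pl{execute}$ is visible, with label $\ell(t)$. We include $\pl{announce}$ only if $t$ is not
on the board, and either $t$ shares a preplace with a member of $c_i$, or $t$ shares none with any
transition on the board and $i$ is the least worker with $c_i=\emptyset$.

Exactly one $\pl{ctl}$ or $\pl{clear}$ place is marked at any time. While it is
$\pl{clear}(c,t,i)$, the corresponding $\pl{reset}$ is enabled, and we count it as having fired.
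With this convention the following is invariant.
\begin{itemize}
\item The places of $N$ carry a reachable marking $M$ that enables all transitions on the board.
\item Two transitions on the board share a preplace iff they belong to the same $c_i$.
\item Worker $i$ is idle with the offers $c_i$, or has used the offer of one $t\in c_i$, which is
in progress or done, and retains the others.
\end{itemize}
Indeed, as $N$ has no fully reachable pure \M, sharing a preplace is an equivalence relation on the
transitions enabled at $M$. So $\pl{announce}$ preserves the second item. By that item,
$\pl{record}$ preserves the first. The equivalence has at most $k$ classes, since representatives
form a step. So when a $\pl{ctl}$ place is marked, every transition enabled at $M$ is on the board
or can be announced.

Each transition of the coordinator needs the single $\pl{ctl}$ token. The $\pl{execute}$
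transitions of a worker share $\pl{idle}_i$, which is empty when its $\pl{reset}$ is enabled. Hence
$I$ is distributed and non-retracting.

Relate a split marking of $I$ to the one of $N$ obtained from $M$ by firing the transitions that
are done and starting those in progress. Internal moves do not change it, and by the invariant all
starts and terminations of $I$ are matched. If $I$ has no internal move, then nothing is done and
every $t$ enabled at $M$ lies in some $c_i$. If $N$ can start this $t$, it is concurrent with all
transitions in progress, so worker $i$ is idle and $I$ can start $t$ too. Each $\pl{execute}$ leads
to one $\pl{record}$ and one $\pl{reset}$, and between these only finitely many announcements are
possible. So $I\eqst N$ by Lemma~\ref{lem-criterion}.

For the lower bound let $N$ consist of $k$ parallel sequences $a_i\,b_i$, where all $b_i$ share an
additional marked place. An equivalent distributed net reaches a state with all $a_i$ in progress.
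If it has $k$ locations, the $a_i$ occupy all of them, and no transition is enabled at a location
where another is in progress. So when only $a_1$ terminates, the net gets to start $b_1$ using only
transitions at the location of $a_1$. The same holds for $a_2$ and $b_2$. The two sequences consume
from different places, so they can be combined to start both $b_1$ and $b_2$, which $N$ cannot do.
\end{proof}

\section{Causally Distributable Systems}

The coordinator above learns of every action and passes this knowledge on, so it does not preserve
causality. The following pattern, known from \cite{GGS08,GGS13}, tells when such a flow of
information can be avoided.

\begin{defi}
A \emph{long} \M\ in a net is a sequence of transitions $t_0,\dots,t_r$ with $t_0\smile t_r$, in
which any two neighbours share a preplace and are enabled by a common reachable marking. A long \M\
in an unfolding is a sequence of events $e_0,\dots,e_r$ in which any two neighbours are rivals,
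while $e_0$ and $e_r$ are concurrent.
\end{defi}

\begin{exa}\label{ex-nets}
Take independent choices between $x$ and $\bar x$, between $y$ and $\bar y$, and between $w_0$,
$w_1$ and $w_2$, each given by one marked place. Add transitions $e_0,\dots,e_r$, and for each pair
of neighbours a common marked preplace. Each $e_i$ has some of the choice transitions as
\emph{triggers}, and each trigger feeds a private preplace of $e_i$. The nets $N_4$ and $N_7$ have
the following triggers.
\[\begin{array}{c|ccccccc}
 & e_0&e_1&e_2&e_3&e_4&e_5&e_6\\\hline
N_4 & x & y & \bar x & \bar y\\
N_7 & \bar y,w_2 & x,\bar y & x,w_0 & x,y & y,w_1 & \bar x,y & \bar x,w_2
\end{array}\]
In both nets the triggers of $e_i$ and $e_j$, for $i<j$, are compatible exactly when $j=i+1$ or
$(i,j)=(0,r)$. So neither net has a fully reachable pure \M, but both unfoldings have a long \M.
\end{exa}

\subsection{Characterising causal distributability}

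Throughout this subsection $N$ is a specification and $I$ is a distributed net with $I\eqh N$.
Configurations are those of $I$, and names are those occurring in histories. Different names $n,m$
are \emph{rivals} if $P_n\cup P_m$ is a history that enables both, but $P_n\cup P_m\cup\{n,m\}$ is
not a history. As $N$ is a structural conflict net, rival events of $N$ have equal or rival names.

We begin by showing that an offer can be withdrawn only by an event that knows no more than the
offered action may know.

\begin{lem}\label{lem-kill}
Let $n$ be enabled at the history $H$. Suppose an instance $g$ of $n$ and a rival $\beta$ of $g$
are enabled at $W$, with $W+\beta$ within $H$. Then $\kappa(\beta)\subseteq P_n$.
\end{lem}
\begin{proof}
Extend $W+\beta$ to a stable $Y$ over $H$. It enables an instance $g'$ of $n$, and it suffices to
show $\beta<g'$. Suppose not. By (L2) all events of $Y\setminus W$ at $D(\beta)$ are $\geq\beta$,
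so none lies in $[g')$. By (L3), $W\cup[g')$ enables $g$ as well as $g'$. By (F2) these are not
concurrent, so $D(g')=D(g)=D(\beta)$. But then (L3) says that $g'$ is not enabled at $Y$.
\end{proof}

\begin{defi}
For $n\notin\nu(W)$, the \emph{valency} $\val(W,n)$ is the set of locations of the instances of $n$
that are compatible with $W$.
\end{defi}

The valency can only shrink as $W$ grows. If $X$ is stable over $P_n$ then $\val(X,n)$ is a
singleton: it is nonempty by (F3), all instances compatible with $X$ are enabled at $X$ by (S), and
they are co-located by (F2) and (L1).

\begin{lem}\label{lem-conc}
Let $n,m$ be the names of concurrent events of $N$, and let $W$ be within $P_n\cup P_m$. Then
$\val(W,n)$ and $\val(W,m)$ are not the same singleton.
\end{lem}
\begin{proof}
A stable extension of $W$ over $P_n\cup P_m$ enables instances of $n$ and $m$. If these were
co-located they would be rivals, and Lemma~\ref{lem-kill} with $H=P_n\cup P_m\cup\{m\}$ would give
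$m\in P_n$.
\end{proof}

\begin{lem}\label{lem-transfer}
Let $n,m$ be rivals and let $W$ be within $P_n\cup P_m$. If $I$ is non-retracting, or if $W$
contains a stable configuration over $P_n\cap P_m$, then $\val(W,n)=\val(W,m)$.
\end{lem}
\begin{proof}
Let $g$ be an instance of $n$ compatible with $W$. A stable extension of $W\cup[g)$ over
$P_n\cup P_m$ enables an instance $g'$ of $m$. Then $g'$ is enabled at $V:=W\cup[g)\cup[g')$.
Suppose that on the way from $W\cup[g)$ to $V$ an event $\beta<g'$ disables $g$. By
Lemma~\ref{lem-kill}, $\kappa(\beta)\subseteq P_n\cap P_m$. All names in $P_n$ occur in $[g)$, so
$\beta$ is internal. This contradicts the first hypothesis directly, and the second by (S). So $V$
enables both $g$ and $g'$. By (F2) they are not concurrent, whence $D(g)=D(g')\in\val(W,m)$. The
other inclusion is symmetric.
\end{proof}

We now look for the earliest point at which the location of an action is settled.

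\begin{defi}
A history $R\subseteq P_n$ \emph{decides} $n$ if
\begin{enumerate}[(D1)]
\item $\val(X,n)$ is a singleton for each stable $X$ over $R$, and
\item for each $W$ within $R$ and each $L\in\val(W,n)$ there is a stable $X\supseteq W$ over $R$
with $L\in\val(X,n)$.
\end{enumerate}
A minimal history that decides $n$ is a \emph{root} of $n$.
\end{defi}

\begin{lem}\label{lem-root}
Let $I$ be non-retracting. Then every name has a root, and rivals have the same roots.
\end{lem}
\begin{proof}
The history $P_n$ decides $n$. We saw (D1) above. For (D2), take an instance $g$ at $L$ compatible
with $W$, and stabilise $W\cup[g)$, which does not disable $g$. So roots exist.

Let $R$ decide $n$ and let $m$ be a rival of $n$. We show that $R':=R\cap P_m$ decides $n$.

\smallskip\noindent\emph{Claim.} Let $X'\supseteq W$ be stable over $R$, and suppose no event of
$X'\setminus W$ has its knowledge included in $P_m$. If $\alpha$ is enabled at $W$ and
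$\kappa(\alpha)\subseteq R$, then $\val(X',n)\subseteq\val(W+\alpha,n)$.

\smallskip
Let $L\in\val(X',n)$. By Lemma~\ref{lem-transfer} some instance $g'$ of $m$ at $L$ is compatible
with $X'$. By (S), $\alpha$ is not enabled at $X'$, so $X'\setminus W$ has an event at $D(\alpha)$.
Let $\alpha'$ be the least one. By (L2) all events of $(X'\cup[g'])\setminus W$ at $D(\alpha)$ are
$\geq\alpha'$. Since $\kappa(\alpha')\not\subseteq P_m$, none of them lies in $[g']$. So $g'$ is
compatible with $W+\alpha$ by (L3), and Lemma~\ref{lem-transfer} yields the claim.

\smallskip
For (D1), let $X$ be stable over $R'$, and extend it one event at a time to a stable configuration
over $R$. Consider a step from $W$ to $W+\alpha$. By (S), every stable $X'\supseteq W$ over $R$
meets the hypothesis of the claim. So (D2) for $R$ gives $\val(W,n)=\val(W+\alpha,n)$. Hence
$\val(X,n)$ equals the final valency, which is a singleton.

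For (D2), let $W$ be within $R'$ and $L\in\val(W,n)$. Suppose $W$ is not yet stable over $R'$, so
that it enables some $\alpha$ with $\kappa(\alpha)\subseteq R'$. Choose a stable $X'\supseteq W$
over $R$ with $L\in\val(X',n)$. If some event of $X'\setminus W$ has its knowledge included in
$P_m$, add a minimal such event to $W$. Otherwise add $\alpha$ and use the claim. Either way $W$
grows within $R'$ and keeps $L$ in its valency. By (E) this ends in a stable configuration over
$R'$.

Thus every root of $n$ is included in $P_n\cap P_m$, and by symmetry so is every root of $m$. By
Lemma~\ref{lem-transfer}, a history included in $P_n\cap P_m$ decides $n$ iff it decides $m$.
\end{proof}

\begin{thm}\label{thm-main}
For a finitary plain structural conflict net $N$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $N\eqh I$ for a non-retracting distributed net $I$.
\item The unfolding of $N$ has no long \M.
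\item $N\eqh I$ for a one-safe distributed net $I$ without internal transitions.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). Let $n_0,\dots,n_r$ be the names along a long \M. By Lemma~\ref{lem-root} they
have a common root $R$. Take a stable $X$ over $R$. By (D1) and Lemma~\ref{lem-transfer} all
$\val(X,n_i)$ are the same singleton. For $n_0$ and $n_r$ this contradicts Lemma~\ref{lem-conc}.

(2)$\Rightarrow$(3). Take the events of $N$ as transitions. Give each a private marked preplace,
add a place from $f$ to $e$ whenever $f<e$, and add a common marked preplace for each pair of
rivals. The resulting net has the same configurations and causal order as $N$. Its transitions
share a preplace only if they are rivals. By (2), the classes of the equivalence generated by
rivalry can serve as locations.

(3)$\Rightarrow$(1) is immediate.
\end{proof}

\subsection{Implementations that retract offers}

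Some long \M s defeat all distributed implementations. In particular the next result applies to
$N_4$, with $R=\emptyset$, so the characterisation of \cite{GGS13} does not extend to $\eqh$.

\begin{prop}\label{pr-rooted}
Suppose the unfolding of a specification $N$ has a long \M, with names $n_0,\dots,n_r$, in which
$P_{n_{i-1}}\cap P_{n_i}$ is the same history $R$ for all $i$. Then there is no distributed net $I$
with $I\eqh N$.
\end{prop}
\begin{proof}
Suppose there is one, and let $X$ be stable over $R$. By Lemma~\ref{lem-transfer} all $\val(X,n_i)$
are equal. By Lemma~\ref{lem-conc} it suffices to show that $\val(X,n)$ is a singleton for one pair
$n,m$ of rival neighbours. Extend $X$ one event at a time to a stable configuration over $P_n$. We
show that no step from $W$ to $W+\alpha$ loses a location $L\in\val(W,n)=\val(W,m)$. Note that by
(S) no event outside $X$ and compatible with $X$ has its knowledge included in both $P_n$ and
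$P_m$.

Let $g'$ be an instance of $m$ at $L$ compatible with $W$. If $[g']\setminus W$ has no event at
$D(\alpha)$, then $g'$ is compatible with $W+\alpha$ and we are done by Lemma~\ref{lem-transfer}.
Otherwise let $\beta$ be the least such event. Since $\kappa(\alpha)\not\subseteq P_m$,
Lemma~\ref{lem-kill} excludes $\beta=g'$. So $\kappa(\beta)\subseteq P_m$, and hence
$\kappa(\beta)\not\subseteq P_n$. By Lemma~\ref{lem-transfer} some instance $g$ of $n$ at $L$ is
compatible with $W\cup[g')$. An event of $[g]\setminus W$ at $D(\alpha)$ would be $\geq\beta$, so
there is none. Thus $g$ is compatible with $W+\alpha$.
\end{proof}

One might expect Theorem~\ref{thm-main} to hold without the word ``non-retracting''. It does not.
An internal event can block another one without becoming a cause of anything the loser does, and
retraction allows this to be exploited.

\begin{prop}\label{pr-seven}
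There is a finite one-safe distributed net $I$ with $I\eqh N_7$.
\end{prop}
\begin{proof}
Keep the three choices and add marked places $q$, $z_0$ and $z_1$. Internal transitions
$\pl{win}_x$ and $\pl{win}_y$ compete for $q$, and need a token from $x$ and from $y$ respectively.
The transition $\pl{win}_x$ feeds an internal transition that also consumes $z_1$ and marks a place
$o_0$. Likewise $\pl{win}_y$ feeds one that consumes $z_0$ and marks $o_1$. Each $e_i$ gets one or
two copies. A copy has private preplaces fed by its triggers, and the further preplaces listed
here.
\[\begin{array}{l|ccccccc}
 & e_0&e_1&e_2&e_3&e_4&e_5&e_6\\\hline
\text{location }0 & z_0 & z_0,o_0 & z_0,o_0 & z_0,o_0 & z_0\\
\text{location }1 & & & z_1 & z_1,o_1 & z_1,o_1 & z_1,o_1 & z_1
\end{array}\]
Every transition consumes exactly one of the six initial tokens, and transitions with a common
preplace consume the same one. So the net is distributed. It clearly satisfies (F1).

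The token on $o_0$ has $x$ as its only visible cause, and is used only by transitions with trigger
$x$. The same goes for $o_1$ and $y$. So each copy has the right causes. If two copies fire in one
run, they take $z_0$ and $z_1$, and then neither $o_0$ nor $o_1$ is ever marked. So one is $e_0$ or
$e_4$ and the other is $e_2$ or $e_6$. The triggers allow only $e_0$ with $e_6$. This gives (F2).

Consider a stable configuration in which no copy has fired. If $\pl{win}_x$ has fired, then $z_0$
and $o_0$ are marked, which serves $e_0,\dots,e_4$, while $x$ excludes $e_5$ and $e_6$. The case of
$\pl{win}_y$ is symmetric. If neither has fired, then neither $x$ nor $y$ has occurred, so only
$e_0$ and $e_6$ can be due, and $z_0$ and $z_1$ are marked. Finally, after some $e_i$ has fired,
another one is due only if the two are $e_0$ and $e_6$. Then $\bar x$ and $\bar y$ have occurred,
no internal transition has fired, and the remaining $z_j$ is marked. This gives (F3).
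\end{proof}

\section{Finite Implementations}

The implementation in Theorem~\ref{thm-main} is as large as the unfolding. We now ask when a finite
one-safe plain net has a finite implementation. In one-safe nets we discard transitions that can
never fire, so all arcs have weight one.

\subsection{Regular functions and covers}

Call two transitions \emph{dependent} if some place is adjacent to both, and \emph{independent}
otherwise. In a run with one-safe markings, events with dependent transitions are causally ordered,
and these pairs generate the causal order. So configurations are Mazurkiewicz traces over $T$
\cite{DR95}. A function on configurations or traces is \emph{regular} if it has finite range and a
finite automaton computes it from any linearisation. A function of events $e$ is regular if it is a
regular function of $[e]$.

The order of a trace is definable in monadic second-order logic (MSO) from any linearisation. So by
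B\"uchi's theorem \cite{Bue60} every MSO-definable function with finite range is regular. A
definition may refer to the values of regular functions on factors of the trace.

\begin{defi}
A \emph{folding} from $N'$ to $N$ maps places to places and transitions to equally labelled
transitions, and is bijective on the initial marking and on each preset and postset. It makes $N'$
a \emph{cover} of $N$ if it induces an isomorphism of the unfoldings.
\end{defi}

We need Zielonka's theorem \cite{Zie87} in the following form \cite{CMZ93}, \cite[Ch.~8]{DR95}. For
a trace $w$ and $A\subseteq T$, let $\partial_Aw$ be the least prefix of $w$ that contains all
occurrences of letters from $A$. Given finitely many regular functions on traces, there is a map
$\sigma$ with finite range that determines them and is \emph{asynchronous}. This means that
$\sigma(\partial_{A\cup B}w)$ is determined by $A$, $B$, $\sigma(\partial_Aw)$ and
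$\sigma(\partial_Bw)$, and that $\sigma(\partial_{\{t\}}(wt))$ is determined by $t$ and
$\sigma(\partial_Aw)$, for $A$ the set of letters dependent on $t$. The next lemma is a variant of
the way this theorem is used in \cite{Thi02}.

\begin{lem}\label{lem-cover}
Let $E$ be a downwards closed set of events of a finite net $K$ with arc weights one. Suppose the
configurations included in $E$ have one-safe markings, and their firing sequences form a regular
language. Let $\varphi$ be a regular function on $E$. Then there are a finite one-safe net $K'$ and
a folding to $K$ that maps the unfolding of $K'$ isomorphically onto $E$, such that
\begin{enumerate}[\rm(a)]
\item the $K'$-transition of an event $e$ determines $\varphi(e)$, and
\item for each antichain $Y$ in a configuration, the set of $K'$-transitions of $Y$ determines the
marking of $[Y]$ in $K$.
\end{enumerate}
If $K$ is one-safe and $E$ contains all events, then $K'$ is a cover of $K$.
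\end{lem}
\begin{proof}
Choose an asynchronous $\sigma$ that determines $\varphi$, the marking, and the transitions by
which a configuration can be continued inside $E$. Annotate each condition produced by an event $f$
with the transition of $f$ and with $\sigma([f])$. Let $e=(t,B)$ be enabled at a configuration
$C\subseteq E$. By one-safety, a producer of a condition in $B$ is the last event of its transition
in $C$. So $[e)=\partial_AC$, where $A$ is the set of transitions of these producers, and the
annotations of $B$ determine $\sigma([e))$. Together with $t$ they therefore determine whether
$e\in E$ and, if so, $\sigma([e])$.

Let $K'$ have the annotated places of $K$, and one transition for each pair of a transition and an
annotated preset that occurs in $E$. By induction on configurations its unfolding is $E$, and (a)
holds. Each member of an antichain $Y$ is the last event of its transition in $[Y]$. So the
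annotations determine $\sigma([Y])$, which gives (b).
\end{proof}

\subsection{Characterising finite causal distributability}

\begin{defi}
An \emph{assignment} for $N$ is a function $\lambda$ on its events that gives rivals the same value
and concurrent events different values.
\end{defi}

\begin{thm}\label{thm-finite}
For a finite one-safe plain net $N$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $N\eqh I$ for a finite bounded non-retracting distributed net $I$.
\item Some finite cover of $N$ has no long \M.
\item $N$ has a regular assignment.
\item $N\eqh I$ for a finite one-safe distributed net $I$ in which no internal event has a rival.
\end{enumerate}
\end{thm}

Conditions (2) and (3) are easily seen to agree. In a finite cover, link transitions that share a
preplace and are enabled together. If there is no long \M, the connected component of the
transition of an event is a regular assignment. Conversely, by Lemma~\ref{lem-cover} a regular
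assignment is determined by the transitions of some finite cover, which then has no long \M.
Clearly (4) implies (1). We prove (1)$\Rightarrow$(3) in Section~\ref{sec-extract} and
(3)$\Rightarrow$(4) in Section~\ref{sec-mailbox}. First we show that these conditions are strictly
stronger than those of Theorem~\ref{thm-main}.

\begin{exa}\label{ex-ladder}
A \emph{ladder} offers at each position $k\geq0$ a choice between continuing, $c_k$, and exiting,
$x_k$. The choice becomes available after $c_{k-2}$ and $c_{k-3}$, negative positions being
ignored. So the causes of $c_k$ and $x_k$ are the $c_j$ with $j\leq k-2$, and $x_k$ and $x_l$ are
compatible iff $|k-l|\leq1$. Identifying the positions $k\geq2$ modulo $5$ yields a finite one-safe
net, because the tokens for position $k+5$ come from $c_{k+2}$ and $c_{k+3}$, which lie above
$c_k$. Let $x_k$ mark a place $o_{k\bmod5}$.

Take two independent ladders, the second one primed, a choice between $w$ and $\bar w$, and marked
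places $z_0,z_1$. Add the following transitions, with triggers as in Example~\ref{ex-nets}.
\begin{itemize}
\item For $0\leq i<5$, $t_i$ consumes $o_i$, $o_i'$, $z_0$ and $z_1$, and has trigger $w$.
\item For $j=0,1$, $g_j$ consumes $z_j$ and has trigger $\bar w$.
\item $f_0$ consumes $z_0$ and has triggers $x_0,x_0'$.
\item $f_1$ consumes $z_1$ and has triggers $x_0,c_0',c_1'$.
\end{itemize}
Let $t_{k,l}$, for $k\equiv l\pmod5$, be the event caused by $x_k$, $x'_l$ and $w$. Apart from the
choices, the pairs of rivals are
\[(t_{k,l},t_{k+1,l+1}),\quad(g_j,f_j),\quad(f_0,t_{k,k})\text{ for }k\leq1,\quad
(f_1,t_{k,l})\text{ for }k\leq1<l.\]
In each connected component of this relation all events consume a common condition. So the
unfolding has no long \M.

Any assignment has $\lambda(t_{l,l})=\lambda(g_0)\neq\lambda(g_1)=\lambda(t_{k,l})$ for $k<l$. A
finite automaton reaches the same state on $c_0\cdots c_{k-2}x_k$ and on $c_0\cdots c_{l-2}x_l$ for
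some positive multiples $k<l$ of $5$. It then cannot tell $t_{k,l}$ from $t_{l,l}$. So no
assignment is regular.
\end{exa}

\section{Extracting an Assignment from an Implementation}\label{sec-extract}

Let $N$ and $I$ be as in Theorem~\ref{thm-finite}(1). We identify the transitions of $N$ with their
labels, its events with their names, and its histories with traces. The location at which $I$
offers an event may depend on internal choices, so it does not directly give an assignment. We use
the roots of the event instead.

For $w\in T^*$ let $h(w)$ be the set of pairs $(M,M')$ of reachable markings of $I$ such that a
firing sequence with visible content $w$ leads from $M$ to $M'$. If there is such an $M'$, then $w$
is \emph{executable} from $M$. By (F2) the visible events of $I$ are ordered as in $N$, so $h(w)$
depends only on the trace of $w$. Thus $h$ is a morphism from traces to a finite monoid of
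relations. By (E), if $ww'$ is executable from $M$ and $(M,M')\in h(w)$, then $w'$ is executable
from $M'$. Every execution can be prolonged to end in a stable marking.

Let $\mathcal S$ consist of the stable reachable markings of $I$ and an extra element $\bot$. A map
$\delta:\mathcal S\to\mathcal S$ is \emph{aperiodic} if $\delta^{p+1}=\delta^p$ for some $p$. It
\emph{realises} a trace $A$ if $(M,\delta(M))\in h(A)$ for each stable $M$ from which $A$ is
executable. By the remarks above, a composition of maps that realise $A$ and $A'$ realises $AA'$.

\begin{lem}\label{lem-spine}
Let $\Gamma\subseteq T$ be nonempty and connected under dependence. There is a regular function
$\theta_\Gamma$ on traces over $\Gamma$ with the following property. If
$\theta_\Gamma(U)=\theta_\Gamma(UA)$ and all letters of $\Gamma$ occur in $A$, then $h(U)=h(UA)$
and some aperiodic map realises $A$.
\end{lem}
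\begin{proof}
For each value $u$ of $h$ fix a map $\delta_u$ that realises the traces with this value. For values
$u,v$ and a trace $B$, let $f_{u,v}(B)$ be $\delta_v\circ\delta_u$ if $h(B)=uv$, and
$\delta_{h(B)}$ otherwise. This map realises $B$.

Fix a closed walk $y_0,\dots,y_{s-1}$ in the dependence graph of $\Gamma$ that visits all letters.
The \emph{spine} of $U$ is the longest chain $z_1<\dots<z_a$ in which $z_r$ is the least event with
letter $y_{r\bmod s}$ above $z_{r-1}$, or simply the least one if $r=1$. Put $U_r:=[z_r]$ and
$U_0:=\emptyset$. Let $B_1,\dots,B_q$ be the factors between the successive $U_r$ with
$r\equiv a\pmod s$, and let $V:=U\setminus U_a$.

For each pair $(u,v)$ put $f_j:=f_{u,v}(B_j)$, and define linear orders $<_0,\dots,<_q$ on
$\mathcal S$. The order $<_0$ is fixed in advance. The order $<_j$ begins with the image of $f_j$,
sorted by the $<_{j-1}$-least preimages, and continues with the other elements, sorted by $<_0$.
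Then the position of $f_j(M)$ in $<_j$ is at most the position of $M$ in $<_{j-1}$. Let
$\theta_\Gamma(U)$ consist of $h(U)$, $h(V)$, $a\bmod s$, and the final order $<_q$ for each pair
$(u,v)$. This is MSO-definable.

Suppose $\theta_\Gamma(U)=\theta_\Gamma(UA)$, and write $a',q',V'$ for the data of $UA$. As $A$
contains every letter, the spine of $UA$ properly extends that of $U$. Hence $a'\geq a+s$. The
events $z_{a+1},\dots,z_{a+s}$ lie outside $U$ and carry all letters, so each event of $U$ is below
one of them. Thus $U\subseteq U_{a+s}$, and with $V'':=U_{a+s}\setminus U$ we have
\[B_{q+1}=VV''\qquad\text{and}\qquad A=V''B_{q+2}\cdots B_{q'}V'.\]
Take $u:=h(V)=h(V')$ and $v:=h(V'')$. Let $G:=f_{q'}\circ\dots\circ f_{q+2}\circ\delta_v$, so that
$G\circ\delta_u=f_{q'}\circ\dots\circ f_{q+1}$. As $<_q$ and $<_{q'}$ coincide, this map never
moves an element upwards in $<_q$, so it is aperiodic. Then $\delta_u\circ G$ is aperiodic too, and
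it realises $A$.
\end{proof}

\begin{lem}\label{lem-type}
There is a regular function $\theta$ on histories with the following property. If $R$ and $R'$ are
compatible and $\theta(R)=\theta(R')$, then $I$ has compatible stable configurations over $R$ and
over $R'$ with the same marking.
\end{lem}
\begin{proof}
Let $R_\Gamma$ be the largest upwards closed part of $R$ with letters in $\Gamma$. Let $\theta(R)$
list $\theta_\Gamma(R_\Gamma)$ for all connected $\Gamma$.

Suppose $\theta(R)=\theta(R')$ and put $H:=R\cap R'$. The letters of $R\setminus H$ are independent
of those of $R'\setminus H$. Split these two traces into pairwise independent traces
$A_1,\dots,A_d$ with connected alphabets. If $A_i$ has alphabet $\Gamma$, then $R_\Gamma$ and
$R'_\Gamma$ are, in some order, $H_\Gamma$ and $H_\Gamma A_i$. By Lemma~\ref{lem-spine},
$h(HA_i)=h(H)$ and some aperiodic $\delta_i$ realises $A_i$. So the set of markings of stable
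configurations over $H$ is closed under all $\delta_i$. Let $\mathcal M$ be a minimal nonempty
closed subset. For each $M\in\mathcal M$ and each $i$ fix a firing sequence with visible content
$A_i$ from $M$ to $\delta_i(M)$, called an \emph{$i$-sequence}.

We claim that for $i\neq j$ no location is used by both an $i$-sequence and a $j$-sequence. By
minimality of $\mathcal M$ there is a cycle composed of these sequences that includes all of them.
Fire it for $p$ rounds from a stable configuration $Z$ over $H$. Each sequence starts at a stable
marking, so each of its events is $\geq$ one of its visible events. Suppose a location is shared.
Its events form a chain. Let $g_r$ be the last of them in round $r$. Then $[g_r]$ contains visible
events of round $r$ from both $A_i$ and $A_j$. In $N$ no event of this run is $\geq$ two such
events, so $g_r$ is not $\leq$ any visible event. Let $C$ be the union of $Z$ and the sets $[f]$
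for all visible events $f$ of the run. Then $g_1<\dots<g_p$ lie outside $C$, and the sets
$[g_r]\cap C$ are all different. Since $I$ is bounded, for large $p$ this contradicts
Lemma~\ref{lem-lag}.

Now start in $\mathcal M$ and apply $\delta_1$ until a fixed point is reached. The $1$-sequence at
this marking is a loop. Then apply $\delta_2$ until a fixed point is reached, and so on. By the
claim, later sequences take no tokens from the places that an earlier loop consumes from. So we end
at a marking $M\in\mathcal M$ that enables a loop for every $A_i$, and these loops use disjoint
sets of locations. From a configuration over $H$ with marking $M$, fire the loops belonging to $R$,
and separately those belonging to $R'$. The two results have marking $M$, so they are stable. They
are compatible because they consume from different places.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-finite}, {\rm(1)$\Rightarrow$(3)}]
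Let $e$ be an event of $N$ and let $W$ be a configuration of $I$ within $[e)$. Then
$L\in\val(W,e)$ iff $h([e)\setminus\nu(W))$ relates the marking of $W$ to a marking that enables a
transition with label $\ell(e)$ at $L$. So for a root $R$ of $e$ there is a function $F_{R,e}$ that
sends the marking of each stable $X$ over $R$ to the location in $\val(X,e)$. Put
\[\lambda(e):=\{(\theta(R),F_{R,e})\mid R\text{ is a root of }e\}.\]
Conditions (D1) and (D2) can be expressed through $\ell(e)$, $h([e)\setminus R)$ and the pairs
$(h(Q),h(R\setminus Q))$ for the prefixes $Q$ of $R$. So $\lambda$ is MSO-definable, and hence
regular. By Lemmas~\ref{lem-root} and~\ref{lem-transfer} it gives rivals the same value.

Suppose $e$ and $f$ are concurrent and $\lambda(e)=\lambda(f)$. Then they have roots $R$ and $R'$
with $\theta(R)=\theta(R')$ and $F_{R,e}=F_{R',f}$. These roots are compatible. Take $X$ and $X'$
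from Lemma~\ref{lem-type}. Then $\val(X,e)$ and $\val(X',f)$ are the same singleton. Their subsets
$\val(X\cup X',e)$ and $\val(X\cup X',f)$ are nonempty by (E) and (F3). This contradicts
Lemma~\ref{lem-conc}.
\end{proof}

\section{The Mailbox Implementation}\label{sec-mailbox}

Let $\lambda$ be a regular assignment for $N$. We want to execute each event $e$ at the location
$\lambda(e)$. The difficulty is that the producer of a token need not know at which location it
will be used. Copies sent to all candidates would pile up, and waiting for their removal would
create causal dependencies. We therefore add internal events that collect the causes of $e$
pairwise, until the remaining information can be sent to $\lambda(e)$ through bounded buffers.

\subsection{Expansions}

\begin{defi}
An \emph{expansion} is a finite one-safe net, with a location for each transition and with its
places divided into \emph{old} and \emph{new} ones, such that the following hold.
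\begin{enumerate}[(X1)]
\item Its visible events can be identified with the events of $N$, with the same labels and causal
order, and with locations given by $\lambda$. The visible parts of its configurations are exactly
the configurations of $N$. The marking of a configuration determines the marking in $N$ of its
visible part.
\item It has no divergence. Rivals are always visible and consume a common condition on a new
place.
\item Concurrent events have different locations. All posttransitions of a new place are
co-located. Only visible transitions are adjacent to old places.
\end{enumerate}
\end{defi}

A finite cover of an expansion is an expansion. To get a first one, take a cover of $N$ whose
transitions determine $\lambda$, and call its places old. For each value $L$ of $\lambda$ add a
marked new \emph{control place}, with a self-loop to all transitions at $L$. This changes neither
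causality nor conflict, as $\lambda$ is an assignment.

For a configuration $X$ of an expansion, let $X^*$ be the set of events $f$ such that all visible
events of $[f]$ lie in $X$. By (X2) this set contains no rivals and is finite. It is thus a
configuration, and it is the only stable one with the same visible part as $X$. It enables every
event of $N$ that is enabled at this visible part. So each expansion satisfies (F1)--(F3).

\begin{defi}
A \emph{thread} is a regular set of events with a common location. For a thread $b$ and an event or
condition $x$, let $\#_b(x)$ be the number of events of $b$ in $[x]$. A value $L$ of $\lambda$ also
denotes the thread of visible events at $L$. A thread is \emph{$L$-paced} if there is a bound on
the number of its events that lie in one configuration and have the same value of $\#_L$.
\end{defi}

Within a configuration the events of a thread form a chain.

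\subsection{Joining two threads}

Let $a$ and $b$ be threads at different locations, and write $z_1<z_2<\cdots$ for the events of $b$
in a run. For $j\geq2$, a \emph{request for $j$} is a minimal event $y$ of $a$ with $\#_b(y)=j-1$.
A configuration contains at most one request for each $j$.

\begin{lem}\label{lem-join}
Every expansion can be extended to one in which its events persist, with the same causal order and
conflicts, and which has the following property. Whenever a request $y$ for $j$ and $z_j$ lie in a
common configuration, there is an internal \emph{join} event whose immediate causes are $y$ and
$z_j$. The join events form finitely many threads, and these are $L$-paced if $a$ is.
\end{lem}
\begin{proof}
Let the given expansion have $p$ places. Say that an index $j$, with $2\leq j\leq k$, is
\emph{closed} at $z_k$ if no $c\in\cut([z_k])$ has $\#_b(c)=j-1$. At most $p$ of these indices are
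not closed at $z_k$. If $j$ is closed at $z_k$, then every request for $j$ that is compatible with
$[z_k]$ lies in $[z_k]$. For otherwise Lemma~\ref{lem-lag} would give a condition of the cut
between $z_{j-1}$ and the request.

Add $p+2$ \emph{mailboxes}. Each has new places $\pl{post}$, $\pl{request}$, $\pl{cancel}$ and
$\pl{ack}$, and two internal transitions at a location of its own:
\[\pl{join}:\ \pl{post}+\pl{request}\to\pl{ack}\qquad\qquad
\pl{drop}:\ \pl{post}+\pl{cancel}\to\pl{ack}.\]
Each index $j\geq2$ uses one mailbox, according to these rules.
\begin{itemize}
\item The event $z_{j-1}$ assigns to $j$ the least mailbox that is free.
\item The event $z_j$ marks $\pl{post}$, and a request for $j$ marks $\pl{request}$.
\item Let $z_k$ be the first event at which $j$ is closed. It marks $\pl{cancel}$ if $[z_k]$
contains no request for $j$.
\item The event $z_{k+1}$ consumes $\pl{ack}$, and thereby frees the mailbox.
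\end{itemize}
When $z_k$ makes its assignment, mailboxes are held only by $k$ and by indices that are not closed
at $z_{k-1}$. So one is free. What an event $f$ has to do under these rules is an MSO-definable
function of $[f]$ in the given expansion. By Lemma~\ref{lem-cover} we may pass to a cover in which
it depends only on the transition of $f$, and then implement the rules by adding arcs.

After a mailbox has been assigned to $j$ it receives at most one $\pl{post}$ token, and at most one
$\pl{request}$ or $\pl{cancel}$ token. It never receives both, by the property of closed indices.
All these tokens are produced above $z_{j-1}$. Once $\pl{ack}$ has been consumed the mailbox is
empty, and no further token for $j$ can arrive. So the net is one-safe, and the events at a mailbox
are causally ordered and have no rivals. There is at most one such event for each $z_j$, so no
divergence arises. The $\pl{ack}$ places are consumed at the location of $b$ only.

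The acknowledgement that $z_{k+1}$ waits for comes from a unique internal event whose immediate
causes lie in $[z_k]$. So $z_{k+1}$ is never blocked for good, and it acquires no earlier event as
an additional cause. Two events of $b$ that compete for an acknowledgement were rivals already.
Hence the earlier events keep their order and their conflicts, and (X1)--(X3) hold.

The join events of one mailbox form a thread. Let $J_1<\dots<J_r$ be such events with the same
value of $\#_L$, and with requests $y_1,\dots,y_r$. A mailbox is assigned only after it has been
freed, so $J_{i-1}<y_i<J_i$. Hence $y_2,\dots,y_r$ have that value too, which bounds $r$ if $a$ is
$L$-paced.
\end{proof}

\subsection{Collecting the causes of an event}

A \emph{support} of a visible event $e$ is a finite set $Y$ of events such that $[Y]$ is a
configuration with the same visible events as $[e)$.

\begin{lem}\label{lem-support}
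There are an expansion and, for each value $L$ of $\lambda$, a finite set $\Theta_L$ of $L$-paced
threads, such that each visible event at $L$ has a support included in $\bigcup\Theta_L$.
\end{lem}
\begin{proof}
Call a member of a support of an event at $L$ \emph{loose} if it lies outside $\bigcup\Theta_L$. We
start from the first expansion and $\Theta_L=\emptyset$. There the immediate causes of an event
form a support, of size bounded by the number of places. So it suffices to show that if every event
has a support with at most $r+1$ loose members, we can lower this bound to $r$.

Pass to a cover with property (b) of Lemma~\ref{lem-cover}. For an event $f$, let $f^-$ be the
greatest event strictly below $f$ with the same transition, if there is one. For each $L$ and each
transition, add to $\Theta_L$ the thread of its events $f$ for which $f^-$ does not exist or
$\#_L(f^-)<\#_L(f)$. This thread is $L$-paced, with bound one.

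Let $e$ be a visible event at $L$. Among its supports with at most $r+1$ loose members choose $Y$
with $[Y]$ as small as possible. We may take $Y$ to be an antichain, and may assume that it has a
loose member. For each loose $z\in Y$, the event $z^-$ exists and $\#_L(z^-)=\#_L(z)$.

We claim that $z^-<y$ for some $y\in Y\setminus\{z\}$. If not, replacing $z$ by $z^-$ gives an
antichain $Y'$ with the same transitions. Let $C$ be the visible part of $[Y']$. Viewed in $N$, it
is included in $[e)$ and has the same marking, so it enables an event $e'$ with the transition of
$e$. Moreover $C$ contains all events of $[e)$ at $L$. We may read (X1) with $N$ replaced by the
cover used for the first expansion, as its marking is carried by the old places throughout. So $e'$
has the transition of $e$ in that cover as well, and lies at $L$. All rivals of $e'$ lie at $L$, so
$e'$ is still enabled at $[e)$, and $e'=e$ by one-safety. Hence $C=[e)$, and $Y'$ is a support that
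contradicts the choice of $Y$.

Now choose a loose $z\in Y$ for which $z^-$ is maximal among those of the loose members, and take
$y$ from the claim. Let $b$ be the thread of all events with the transition of $z$, and put
$j:=\#_b(z)$. Let $a$ be a thread of $\Theta_L$ that contains $y$ or, if $y$ is loose, the thread
of all events with its transition. As $y$ and $z$ are concurrent, $a$ and $b$ have different
locations and $\#_b(y)=j-1$. So there is a request $y'\leq y$ for $j$. If $y$ is loose then $y'=y$,
for otherwise $z^-<y'\leq y^-$, against the choice of $z$.

Only finitely many pairs $(a,b)$ arise in this way. Apply Lemma~\ref{lem-join} to each of them in
turn, and add the join threads to $\Theta_L$ whenever $a\in\Theta_L$. Earlier threads remain
threads and keep their pacing. Let $J$ be the join of $y'$ and $z$. If $y$ is loose, replace both
$y$ and $z$ in $Y$ by $J$. Otherwise replace only $z$ by $J$, which in this case is not loose.
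Either way we get a support of $e$ with fewer loose members.
\end{proof}

\subsection{Removing the old places}

\begin{proof}[Proof of Theorem~\ref{thm-finite}, {\rm(3)$\Rightarrow$(4)}]
Take the expansion of Lemma~\ref{lem-support}. For each $L$ and each $a\in\Theta_L$, let every
event $y$ of $a$ send a message to $L$. The message is to be consumed by the first visible event
$e$ at $L$ with $y\in[e)^*$.

The number of pending messages is bounded. To see this, let $X$ be a configuration and $x$ its last
visible event at $L$. The sender $y\in X$ of a pending message is not strictly below $x$. If
$y\neq x$, then $\#_L(y)$ is determined by $[y]\cap[x]$, and so takes boundedly many values by
Lemma~\ref{lem-lag}. If there is no $x$, then $\#_L(y)=0$. As $a$ is $L$-paced, fewer than $q$
messages are pending, for a constant $q$.

So we can use $q$ new places cyclically for the messages of $a$ to $L$. Pass to a cover whose
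transitions determine membership of $a$. The place that a sender $y$ marks is given by
$\#_a(y)\bmod q$. The places that $e$ consumes from are given by the numbers, modulo $q$, of events
of $a$ in $[e)^*$ and in $[x)^*$, where $x$ is the previous visible event at $L$. These numbers are
regular, because the transitions in $X^*\setminus X$ depend only on the marking of $X$. So after
passing to a further cover we can implement the messages by adding arcs.

The result is again an expansion. It is one-safe by the choice of $q$. A new link from $y$ to $e$
has $y\in[e)^*$, so it creates neither a cycle nor a new visible cause or conflict. Internal events
get no new preconditions, and $X^*$ contains the senders of all messages needed by an event that it
enabled before.

Each causal link through an old place leads from a visible event $f$ to a visible event $e$. We
show, by induction on the number of visible causes of $e$, that there is also a path from $f$ to
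$e$ through new places only. Let $e$ lie at $L$. By Lemma~\ref{lem-support} we have $f\leq y$ for
some $y\in[e)^*$ in a thread of $\Theta_L$. Any old links on a path from $f$ to $y$ end strictly
below $e$, so they can be avoided by induction. The message of $y$ is consumed by $e$, or by an
earlier visible event at $L$, from which the control place leads to $e$.

Now delete the old places. We have just seen that this preserves the causal order, and by (X2)
rivals still consume a common condition. So the events of the expansion form a downwards closed set
$E$ of events of the reduced net, with the same configurations and hence the same regular set of
firing sequences. Lemma~\ref{lem-cover} gives a finite one-safe net $I$ with unfolding $E$. Give
each transition of $I$ the location of its image under the folding. By (X3), transitions with a
common preplace are co-located and concurrent ones are not, so $I$ is distributed. No internal
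event has a rival, and $I\eqh N$ by Proposition~\ref{pr-faithful}.
\end{proof}

This completes the proof of Theorem~\ref{thm-finite}. Call a distributed net \emph{static} if
visible transitions with the same label are co-located. For static implementations we get a
semi-structural characterisation without any assumption on retraction. Recall from \cite{GGS13}
that $\langle w,\mathcal A\rangle$ is a \emph{step failure} of a net if some stable marking reached
by the visible sequence $w$ enables no step from the finite set $\mathcal A$, and that $\eqst$
preserves step failures.

\begin{cor}\label{cor-fixed}
For a finite one-safe plain net $N$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $N$ has no long \M.
\item $N\eqh I$ for a finite one-safe static distributed net $I$.
\item Some static distributed net has the same step failures as $N$.
\end{enumerate}
\end{cor}
\begin{proof}
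Under (1) there is an assignment that depends only on the transition of an event, and the
construction above gives (2). By Proposition~\ref{pr-ST}, (2) implies (3).

Assume (3), so that each action has one location. Let $t\neq u$ share a preplace and be enabled
after $w$. Then $\langle w,\{\{t,u\}\}\rangle$ is a step failure, but
$\langle w,\{\{t\}\}\rangle$ and $\langle w,\{\{u\}\}\rangle$ are not. So some marking of the
implementation enables both actions but not their step, and they are co-located. If instead the
step $\{t,u\}$ is enabled after $w$, then $\langle w,\emptyset\rangle$ is a step failure and
$\langle w,\{\{t,u\}\}\rangle$ is not, so the locations differ. This rules out a long \M.
\end{proof}

\section{Conclusion}

We have carried the characterisation of distributability in \cite{GGS13} over to causal semantics.
For non-retracting implementations, the obstacle up to $\eqst$ is a fully reachable pure \M, and up
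to $\eqh$ it is a long \M\ in the unfolding. A finite one-safe plain net has a finite bounded
implementation iff its long \M s disappear in a finite cover, and a static one iff it has none to
begin with.

Two questions remain open. We have no exact characterisation for implementations that retract
offers. Propositions~\ref{pr-rooted} and~\ref{pr-seven} show that the class of nets they distribute
lies strictly between those of Theorem~\ref{thm-main} and Theorem~\ref{thm-ST}. We also do not know
whether ``bounded'' can be omitted from Theorem~\ref{thm-finite}(1). Moreover, our finite
implementation applies Zielonka's construction repeatedly, and we have made no attempt to keep it
small.

The closest earlier work is that of van Glabbeek, Goltz and Schicke-Uffmann. In \cite{GGS08} they
characterise the nets that can be distributed without duplicating visible transitions, and
implement the one-safe nets without a long \M\ up to a non-causal equivalence. The equivalence of
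(1) and (3) in Corollary~\ref{cor-fixed} is essentially theirs. What is new there is that causality
can be preserved too. The net $N_4$ is a simplification of the example by which \cite{GGS13}
illustrates its implementation.

Schicke, Peters and Goltz \cite{SPG11} showed that a repeated pure \M\ has no finite one-safe
distributed implementation up to completed pomset trace equivalence. That equivalence is a linear
time one, and their net contains a pure \M. Our negative results use branching time, and concern
nets that are distributable in the sense of \cite{GGS13}. In \cite{Hop91,BCD02} the locations of
the actions are prescribed, and locations are not required to be sequential.

Several of our tools have their origin elsewhere. Valencies are modelled on the impossibility proof
for consensus by Fischer, Lynch and Paterson \cite{FLP85}. The recycling of mailboxes follows the
idea of bounded time-stamps in \cite{Zie87,CMZ93,MS97}. Lemma~\ref{lem-spine} is a relative, for
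traces, of results on stabilisers in finite semigroups \cite{LPW91}. Zielonka's theorem alone does
not yield a distributed net, since it lets the participants of an action synchronise.
Section~\ref{sec-mailbox} replaces this synchronisation by messages that add no causal dependency
between visible actions.

\end{document}
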